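\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\s}{{\mathcal S}}
\newcommand{\p}[1]{{\mathcal P}_{#1}}
\newcommand{\bd}{\partial}

\title{A Polynomial Bound on Stabilization for the Short-Circuit Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Mostovoy and Stanford proved that two pure braids have the same short-circuit
closure exactly when they lie in one double coset after enough trivial strands
have been added. We show that the number of strands needed is bounded by a
polynomial in the numbers of strands of the two braids, however complicated the
braids are. The same bound holds for the bridge spheres of a knot.

\section{The short-circuit map and the number of strands.}

The short-circuit closure $\s(x)$ of a pure braid $x\in\p{2n+1}$ is the oriented
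long knot obtained by joining the strands $i$ and $i+1$ at the top for even $i$,
and at the bottom for odd $i$. Let $H^T_n\subset\p{2n+1}$ be generated by the
braids that twist a pair of strands joined at the top, or carry such a pair, as
one strand, along a loop around the other strands. In the notation of
\cite{MS1} the generators are $A_{i,i+1}$ and $\phi_i(A_{i,j})$ with $i$ even.
The pairs joined at the bottom define $H^B_n$ in the same way. We regard
$\p{2n+1}$ as a subgroup of $\p{2N+1}$ for $N\geqslant n$.

\subsection{An effective Markov theorem.}

Theorem 2 of \cite{MS1}, a version of Birman's theorem on plats \cite{Bi}, says
that $\s(x)=\s(y)$ if and only if $y\in H^T_N\,x\,H^B_N$ for some $N$. In its
proof $N$ depends on the number of humps created during an isotopy, and this
number is not controlled. Adding strands cannot be avoided altogether
\cite{Bi,Mo,MS2}.

\begin{theorem}\label{thm:braids}
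There is an absolute constant $C$ with the following property. Let
$x\in\p{2n+1}$ and $y\in\p{2m+1}$ with $n\leqslant m$, and let $b$ be the bridge
number of $\s(x)$. Then $\s(x)=\s(y)$ if and only if
\[ y\in H^T_N\,x\,H^B_N \quad\text{for}\quad N=C\,b^4(m+b^2). \]
\end{theorem}

Since $b\leqslant n+1$, we can take $N$ to depend on $n$ and $m$ only. It is
$O(m^6)$ in all cases. For bounded bridge number it is linear in $m$, which is
the best possible order because $N\geqslant m$.

\subsection{Bridge spheres.}

A bridge sphere of an oriented knot $K\subset S^3$ divides it into two trivial
tangles, a lower one and an upper one. Two bridge spheres are \emph{equivalent}
if a homeomorphism of $(S^3,K)$ preserving both orientations takes one lower ball
to the other. A \emph{perturbation} is the insertion of a hump; its result does
not depend on where the hump is inserted \cite[Section 3]{MS1}. We write
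$\Sigma\sim_N\Sigma'$ if both spheres have at most $N$ bridges and become
equivalent when perturbed to have exactly $N$.

\begin{theorem}\label{thm:spheres}
There is an absolute constant $C$ such that, for a knot $K$ of bridge number $b$,
any two bridge spheres $\Sigma$, $\Sigma'$ with at most $q$ bridges satisfy
\[ \Sigma\sim_N\Sigma' \quad\text{for}\quad N=C\,b^4(q+b^2). \]
If $K$ has a strongly irreducible $b$-bridge sphere, one can take $N=C\,b^2q$.
\end{theorem}

We know of no earlier upper bound in terms of the bridge numbers alone. Stable
equivalence without a bound is proved in \cite{Bi,MS1,Z}, and a stable range for
chord diagrams of Morse knots is found in \cite{MS2}. For Heegaard splittings,
linear bounds are due to Rubinstein and Scharlemann \cite{RS} in the non-Haken
case and to Johnson \cite{J} in general. Their arguments add handles to the
splitting surface, whereas a bridge sphere has to remain a sphere.

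Our general plan is that of \cite{L,J,Z}: place a spine of one splitting so that
it has few critical points with respect to the other, and then apply a
uniqueness theorem. To find such a position we use thin position \cite{CG,ST}
and sweep-outs \cite{RS} to reduce the problem to one about incompressible
spheres. We then untangle these spheres with a theorem on curves in planar
surfaces \cite{MSTW}.

\subsection{The optimal bound.}

Johnson and Tomova \cite{JT}, working up to isotopy, showed that exchanging the
sides of a $p$-bridge sphere of high distance requires at least $2p-1$ bridges.
It is natural to expect that $p+q-1$ bridges always suffice for spheres with $p$
and $q$ bridges, and that Theorem~\ref{thm:braids} holds with $N=n+m$. We have
neither proved nor disproved this, and we do not obtain a bound that is linear in
both $n$ and $m$.

Throughout, the constants implied by $O(\cdot)$ are absolute. A curve on a
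punctured surface is \emph{essential} if it bounds no unpunctured disc there.

\section{From bridge spheres to double cosets.}

Close up $\s(x)$ by an ascending strand, numbered $0$. For $x\in\p{2n+1}$ a
horizontal sphere through the braid is then a bridge sphere $\Sigma_x$ with $n+1$
bridges and a marked ascending puncture. Adding two trivial strands to $x$
perturbs $\Sigma_x$ and keeps the mark. Theorem~\ref{thm:braids} therefore
follows from Theorem~\ref{thm:spheres} and the next lemma.

\begin{lemma}
If $\Sigma_x\sim_N\Sigma_y$, then $y\in H^T_N\,x\,H^B_N$.
\end{lemma}

\begin{proof}
We first claim that after one perturbation it does not matter which ascending
puncture was marked. Insert a hump in the marked strand $e$, dividing it into
ascending segments $e'$, $e''$ and a descending one. Marking $e'$ or $e''$ puts
the hump at one end or the other of the long knot, so the two markings are
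equivalent by \cite[Section 3]{MS1}. Now slide the hump to the next ascending
strand. This turns $e''$ into the first segment of that strand, which proves the
claim.

Thus, for $x$ and $y$ regarded as elements of $\p{2N+1}$, there is an equivalence
of $\Sigma_x$ with $\Sigma_y$ preserving the mark. It preserves the numbering of
all the punctures, since they are numbered along the knot. The pure mapping class
group of this punctured sphere is $\p{2N+1}$ modulo its centre, and the centre
lies in $H^T_N$. Hence $y=txu$, where $t$ extends over the upper trivial tangle
and $u$ extends over the lower one.

By \cite[Theorem 1]{T}, the pure classes extending over a trivial tangle are
generated by twists of the caps and by motions of one cap around the feet of the
others. For the upper caps other than $(0,1)$ these lie in $H^T_N$, because a
loop around the puncture $0$ is a product of loops around the other punctures.
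The twist and the motions of the cap $(0,1)$ are products of Dehn twists about
curves enclosing $0$, $1$ and at most one more puncture. On its other side such a
curve bounds a disc containing whole caps and at most one single puncture. The
full twist of this disc is a product of twists and motions of those caps. So
$t\in H^T_N$, and similarly $u\in H^B_N$.
\end{proof}

\section{Height functions.}

A \emph{height function} for a link $L\subset S^3$ is a Morse function $h$ on
$S^3$ whose regular levels are unions of spheres, such that $h|_L$ is Morse and
no saddle of $h$ lies on $L$. Let $c_i$ be the number of critical points of index
$i$. The Reeb graph of a Morse function on $S^3$ is a tree. Counting its
vertices shows that the condition on the levels is equivalent to $c_0=c_1+1$. In
particular, it survives any reordering of the critical points.

\subsection{Amalgamation.}

Let $h$ be a height function for a knot $K$. By inserting cancelling pairs of
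indices $(0,1)$ and $(2,3)$, make every extremum of $h|_K$ an extremum of $h$.
Choose a gradient-like field tangent to $K$, and put all critical points of index
at most $1$ below the others. The middle level is a sphere, since $c_0=c_1+1$. It
is a bridge sphere $\Sigma(h)$, with one bridge for each maximum of $h|_K$.

This is the usual amalgamation. The only obstruction to the reordering is a
trajectory ascending from index $2$ to index $1$, and none occurs in a generic
one-parameter family. So, up to isotopy, $\Sigma(h)$ is independent of the
choices. It is also unaffected by handle slides, reorderings and insertions of
cancelling pairs as above. A generic isotopy of $K$ changes $\Sigma(h)$ only when
a hump is born or dies, and then by a perturbation or its inverse. Consequently,
if $h|_K$ never has more than $N$ maxima during an isotopy of $K$, then
$\Sigma(h)$ stays in one class of $\sim_N$.

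\subsection{Thin height functions.}

Let $L$ be a non-split link with a bridge sphere having $Q\geqslant2$ bridges.
This sphere is a level of a height function whose extrema are exactly the $2Q$
extrema on $L$, and which has $Q-1$ saddles of each index. We keep all the minima
at the bottom and all the maxima at the top.

Let $M$ be the exterior of $L$; it is irreducible. Its boundary consists of
annuli $\bd_0M$ around the minima, annuli $\bd_1M$ around the maxima, and
\emph{vertical} annuli around the monotone strands. The saddles are $1$- and
$2$-handles attached to $\bd_0M\times I$. Every level has $2Q$ punctures, and
each of its components has some, because $L$ is non-split. In particular the
first handle has index $1$ and the last has index $2$.

Among the functions obtained by handle slides and reorderings, choose one with
the greatest number of pairs in which a $2$-handle lies below a $1$-handle. We
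call it \emph{thin}. Choose a \emph{thick level} wherever a $1$-handle is
followed by a $2$-handle, and a \emph{thin level} wherever the opposite happens.
These levels cut $M$ into compression bodies $W$. Here $\bd_+W$ lies in a thick
level, and $\bd_-W$ lies in a thin level or in $\bd_0M\cup\bd_1M$. If $W$ is
connected and has $k$ handles, then $\bd_-W$ has $k+1$ components.

\begin{lemma}\label{lemma:thin}
For a thin height function:

{\rm (a)} any two compressing discs in the compression bodies on opposite sides
of a thick level intersect;

{\rm (b)} the thin levels are incompressible in $M$.
\end{lemma}

\begin{proof}
This is the argument of \cite{ST}. A compressing disc of $W$ belongs to a
complete system of discs, and any two complete systems are related by slides. If
(a) failed, the two discs could be made the cocore of the last $1$-handle below
the level and the core of the first $2$-handle above it. These handles could then
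be interchanged, contrary to thinness.

Casson and Gordon \cite{CG} proved that if a Heegaard splitting of a triad
$(X;B,B')$ into two non-trivial compression bodies satisfies (a), then $B$ and
$B'$ are incompressible in $X$. Apply this between consecutive thin levels. An
innermost disc argument then gives (b).
\end{proof}

\subsection{Contracting a tree.}

We need the following theorem of Hayashi and Shimokawa \cite{HS}; see
\cite[Section 2]{Z} for this formulation. \emph{Let $\tau$ be a trivial tangle in
a ball $B$. Let $\Sigma\subset B$ be a sphere that bounds a trivial tangle, and
suppose that between $\Sigma$ and $\bd B$ the tangle $\tau$ consists of vertical
arcs and arcs parallel into $\Sigma$. Then $\Sigma$ is obtained by perturbations
from a sphere parallel to $\bd B$.}

\begin{lemma}\label{lemma:contract}
Let $h$ be a height function for $K$ with $q$ maxima on $K$. Let $\Sigma_0$ be a
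bridge sphere whose lower ball $A$ is a regular neighbourhood of a tree $T$.
Suppose that $T\cap K$ consists of at most $w$ points and arcs, and that $T$ is a
union of $\mu$ segments on which $h$ is monotone. Then
$\Sigma(h)\sim_N\Sigma_0$ with $N=q+O(w\mu)$.
\end{lemma}

\begin{proof}
Move $K\cup T$ slightly off the critical points of $h$, and put a small upright
box around each end of each segment. We contract $T$ to a root, starting from the
leaves. At each step a leaf box slides along its segment, remaining upright, and
is enclosed in a new small box together with the box at the other end. The
strands of $K$ that leave the moving box trail behind it in a thin monotone tube.
There are at most $2w$ of them, and each acquires a bounded number of critical
points. The heights inside the box keep their order. So $h|_K$ has $q+O(w\mu)$
maxima throughout, and at the end $A$ is a single box.

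At the cost of $O(w)$ more maxima, make all the strands leave this box through
its top. Slide the box down a descending trajectory to a local minimum of $h$,
and lower $h$ near that minimum. Now $\Sigma_0$ is a whole level, with $A$ below
it. Amalgamate separately in $A$ and in the complementary ball. Both tangles are
trivial, so by the theorem of Hayashi and Shimokawa both of the resulting spheres
are perturbations of spheres parallel to $\Sigma_0$. Thus, up to handle slides
and cancellations, $h$ is a height function with bridge level $\Sigma_0$ in which
some humps have been inserted. Hence $\Sigma(h)$ is now a perturbation of
$\Sigma_0$.
\end{proof}

\section{A system of incompressible spheres.}

We compare every bridge sphere of $K$ with one model sphere $\Sigma_0$. For the
unknot it suffices to apply Lemma~\ref{lemma:contract} to a short monotone arc
$T\subset K$. So assume that $b\geqslant2$, and fix a thin height function $f$
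obtained from a $b$-bridge sphere.

By Lemma~\ref{lemma:thin}(a), all the handles adjacent to a given thick level are
attached to one of its components. Let $F_1,\dots,F_r$ be these components,
regarded as spheres in $S^3$. Write $F$ for their union and $w$ for the number of
points of $F\cap K$. Then $r<b$ and $w\leqslant 2b^2$. If $K$ has a strongly
irreducible $b$-bridge sphere, we take it as the only thick level, so that
$w=2b$.

\subsection{The model sphere.}

Cut $S^3$ along $F$ and along complete systems of compressing discs on both sides
of each $F_i$. The resulting parts are balls containing one unknotted arc, and
products $S^2\times I$ containing vertical strands. The products join the spheres
$F_i$ in the pattern of a tree. Choose a strand $a_j$ of $K$ in each product.
Choose also a disc $D_i\subset F_i$ containing all the punctures and the
boundaries of the compressing discs. Let $A$ be a regular neighbourhood of the
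union of the $D_i$ and the $a_j$.

Then $\Sigma_0=\bd A$ is a bridge sphere. Indeed, $A$ is formed by joining the
trivial tangles $D_i\times I$ along strands in the pattern of a tree, so it is a
ball containing a trivial tangle. Its complement is a ball, and is cut by the
compressing discs and the discs $F_i-D_i$ into one-arc balls and products with
one strand drilled out. These are trivial tangles glued along unpunctured discs,
so their union is a trivial tangle. We take $A$ as the lower ball.

Let $T_i\subset F_i$ be any tree containing all the punctures. Its neighbourhood
in $F_i$ is isotopic to $D_i$ by an isotopy fixing the punctures. So, up to
isotopy, $A$ is a regular neighbourhood of the tree
$T=\bigcup T_i\cup\bigcup a_j$.

\begin{prop}\label{prop:tree}
Let $\Sigma$ be a bridge sphere of $K$ with $q$ bridges. There is a height
function $h$ with $\Sigma(h)=\Sigma$ such that, after $F$ is moved by a
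homeomorphism of $(S^3,K)$ preserving both orientations, the trees $T_i$ can be
chosen to consist of $O(w(q+w))$ monotone segments in all.
\end{prop}

The arcs $a_j$ contribute only $O(q+w)$ further segments, and a homeomorphism
does not change the equivalence class of $\Sigma_0$. Lemma~\ref{lemma:contract}
then gives $\Sigma\sim_N\Sigma_0$ with $N=O(w^2(q+w))$. This proves both parts of
Theorem~\ref{thm:spheres}. The rest of the paper is the proof of the proposition.

\subsection{Blocking the compressing discs.}

Let $g$ be a height function with only two critical points for which $K$ is in
bridge position with bridge level $\Sigma$.

\begin{lemma}\label{lemma:link}
After an isotopy of $F$ in $(S^3,K)$, there is a non-split link $L\supset K$ with
$L\cap F=K\cap F$ such that $g|_L$ has $q+O(w)$ maxima and $F$ is incompressible
in the complement of $L$.
\end{lemma}

\begin{proof}
Fix $i$, and let $W^-$ and $W^+$ be the compression bodies of $f$ adjacent to
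$F_i$. Call an essential curve on $F_i$ \emph{negative} or \emph{positive} if it
bounds a disc in $W^-$ or $W^+$ respectively. By Lemma~\ref{lemma:thin}(a), every
positive curve meets every negative curve. By Lemma~\ref{lemma:thin}(b), an
essential curve that bounds a disc in $S^3-K$ with interior disjoint from $F_i$
is positive or negative, according to the side on which the disc lies.

For generic $F_i$ the level curves of $g$ determine a decomposition of the
punctured sphere into pairs of pants, as in \cite{HT}. By shrinking a compressing
disc to a small horizontal one, we can place $F_i$ so that this decomposition
contains a negative curve. We can also place it so that the decomposition
contains a positive curve. Join the first position to the second by a generic
isotopy supported in $W^-\cup W^+$, and stop at the first moment when a positive
curve appears. Let $\Gamma^+$ be the decomposition just before this moment and
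$\Gamma^-$ the one just after it. Then $\Gamma^+$ has no positive curve and
$\Gamma^-$ has no negative curve.

At the stopping moment two points, each a saddle of $g|_{F_i}$ or a puncture, lie
on the same component of a level of $g|_{F_i}$. The two decompositions differ
only in a regular neighbourhood of that component, and there are finitely many
models for $g$ on such a neighbourhood. So at this moment both decompositions can
be represented by curves on each of which $g$ has a bounded number of maxima.
Push $\Gamma^+$ slightly into $W^+$ and $\Gamma^-$ slightly into $W^-$. The
regions $W^-\cup W^+$ for different $i$ have disjoint interiors, so we can do
this for all $i$. Let $L$ consist of $K$ and these $O(w)$ curves.

Suppose that $F_i$ has a compressing disc missing $L$, say on the positive side.
Consider the annuli joining the curves of $\Gamma^+$ to their push-offs. Among
the compressing discs on this side that miss $K$ and these push-offs, take one
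that meets the annuli least. The disc misses the push-offs, so arcs of
intersection have both ends on $F_i$. An arc or an inessential circle would allow
a surgery reducing the intersection. An essential circle would show that a curve
of $\Gamma^+$ is positive. So the disc misses the annuli, and its boundary is
parallel to a curve of $\Gamma^+$ or to a meridian of $K$. Both are impossible.
Thus $F$ is incompressible.

If $L$ were split, surgery would now give a splitting sphere disjoint from $F$.
The ball that it bounds away from $K$ would miss $F$ and contain a push-off, say
of $c\in\Gamma^+$. Then $c$ would be null-homotopic in $S^3-K$ on the positive
side of $F_i$. By Dehn's lemma $c$ would be positive, a contradiction.
\end{proof}

\section{Untangling the spheres.}

Put $L$ in bridge position by raising its maxima and lowering its minima,
carrying $F$ along. The resulting bridge sphere of $L$, regarded as a bridge
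sphere of $K$, is $\Sigma$. Let $h$ be a thin height function for $L$ obtained
from it, so that $\Sigma(h)=\Sigma$. Fix a number $Q=O(q+w)$ that exceeds both
$w$ and the number of maxima of $L$.

Let $M$ be the exterior of $L$, and let $\Lambda$ be the union of the thick and
thin levels of $h$. We regard $F$ as a planar surface in $M$. Sliding its
punctures down the strands, we may assume that $\bd F\subset\bd_0M$. We say that
$F$ is in \emph{essential position} if every curve of $F\cap\Lambda$ is essential
in both surfaces. The following lemma is well known.

\begin{lemma}
The surface $F$ can be isotoped into essential position.
\end{lemma}

\begin{proof}
The thin levels and $F$ are incompressible and $M$ is irreducible, so innermost
disc arguments take care of the thin levels. Between two consecutive thin levels,
sweep the thick level $E_s$ from a spine of the lower compression body to a spine
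of the upper one. Give a regular value $s$ the label $-$ or $+$ if some curve of
$F\cap E_s$ bounds a compressing disc below or above $E_s$ respectively.

Near the lower spine each curve is either a meridian of a $1$-handle or essential
in $F$, so the label $+$ does not occur. Similarly $-$ does not occur near the
upper spine. By Lemma~\ref{lemma:thin}(a) no value has both labels. Nor can the
label change from $-$ to $+$ at a single tangency, since the curves just before
and just after it can be made disjoint. Hence some regular value has no label.
There every curve that is inessential in one surface is inessential in the other,
and such curves can be removed by an isotopy.
\end{proof}

In essential position, $\Lambda$ cuts $F$ into incompressible \emph{pieces}, none
of which is a disc. A piece is \emph{exceptional} if it meets $\bd M$ or is not
an annulus. Since $-\chi(F)\leqslant w$, the exceptional pieces have $O(w)$
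boundary curves in all. Any other piece in a compression body $W$ is either
\emph{vertical}, if it joins $\bd_+W$ to $\bd_-W$, or else a \emph{bend}.

\subsection{Bounding the number of bends.}

We use a theorem of Matou\v{s}ek, Sedgwick, Tancer and Wagner
\cite[Theorem 1.1]{MSTW}. \emph{Let $\alpha$ and $\beta$ be systems of $k$ and
$l$ properly embedded arcs in a compact planar surface, the arcs in each system
being disjoint. Then some homeomorphism $\varphi$ of the surface, equal to the
identity on the boundary, makes $\varphi(\alpha)$ cross $\beta$ only $O(kl)$
times. The constant does not depend on the number of boundary components.}

\begin{lemma}\label{lemma:bends}
After an isotopy and a homeomorphism of $M$ fixed on $\bd M$, the surface $F$ is
in essential position and has $O(wQ)$ bends.
\end{lemma}

\begin{proof}
Start from an essential position with the fewest curves of intersection. No
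annular piece is then parallel into $\Lambda$. An incompressible annulus with
both ends on $\bd_-W$ is parallel into $\bd_-W$, so every bend has both ends on
$\bd_+W$.

A \emph{gap} is an unpunctured annulus of $\Lambda-F$ lying between two curves of
$F\cap\Lambda$. A \emph{block} is a component of $W-F$ of the form
$I\times I\times S^1$ whose four sides are alternately gaps and non-exceptional
pieces. A \emph{family} is a maximal sequence of non-exceptional pieces in which
consecutive members are joined by blocks. It consists entirely of bends or
entirely of vertical pieces.

\smallskip
{\em Step 1.} Let $W$ be connected, with $k$ handles. We claim that
\begin{itemize}
\item[(i)] $W$ contains $O(k)$ families of bends;
\item[(ii)] at most $2k$ gaps in $\bd W$ lie between two vertical pieces in $W$
without being a side of a block in $W$.
\end{itemize}

Every annular piece separates $W$. The regions cut out by such pieces are
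handlebodies, because $W$ is a handlebody and the pieces are incompressible.
Suppose that a region misses the vertical boundary and meets $\bd W$ in annuli.
Then it is a solid torus. The curves on its boundary are longitudes, since an
innermost one on a level sphere bounds a disc outside the region. Any piece
inside such a region is an annulus.

To prove (i), cut $W$ along all its bends. The regions are the vertices of a
tree. Call a region \emph{empty} if it contains no component of $\bd_-W$; at most
$k+1$ regions are not empty. An empty region misses the vertical boundary, so it
meets $\bd_+W$ in an unpunctured surface without disc components. No leaf is
empty, as its bend would be parallel into $\bd_+W$. The edges of the tree
therefore form $O(k)$ chains whose inner vertices are empty regions of valence
two. The union of the inner regions of one chain meets $\bd_+W$ in a planar
surface with four boundary curves, whose Euler characteristic is at least $-2$.
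So all but at most two of these regions meet $\bd_+W$ in annuli, and are blocks.
This proves (i).

To prove (ii), first let the gap lie in $\bd_+W$. The region between the two
vertical pieces meets $\bd_+W$ only in this gap, so it misses the vertical
boundary and meets $\bd_-W$ in an annulus. A piece inside it would be parallel
into $\Lambda$, so it is a block. For gaps in $\bd_-W$, choose the $k$ handles
disjoint from the vertical pieces, and make these pieces vertical in
$\bd_-W\times I$. A gap lying under none of the $2k$ feet of the handles is a
side of a product region, which is again a block. This proves (ii).

The sum of $k$ over all the compression bodies is less than $2Q$.

\smallskip
{\em Step 2.} A \emph{switch} is a maximal sequence of curves of $F\cap\Lambda$
in which consecutive curves bound gaps, taken together with these gaps. Let $V$
be the union of the thickened switches and the thickened families with their
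blocks. It is a circle bundle over a surface $\Omega$, and the curves of
$F\cap\Lambda$ are fibres. The surface $\Omega$ is made of one disc for each
switch and one band for each family.

Since $S^3$ contains no Klein bottle, $\Omega$ is orientable and
$V=\Omega\times S^1$. The components of $\Omega$ are planar. Otherwise two curves
in $\Omega$ crossing once would give a torus in $S^3$ and a closed curve crossing
it once. The surface $F\cap V$ is $\alpha\times S^1$, where $\alpha$ is a system
of disjoint arcs. Their ends correspond to boundary curves of exceptional pieces,
so there are $O(w)$ of them.

Call a switch \emph{plain} if, on each side of its level, all its curves belong
to one vertical family. Join the bands across the plain switches to form
\emph{long bands}. A long band is a single family of bends or a monotone stack of
vertical families, and it ends at switches that are not plain.

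We claim that there are $O(Q)$ long bands. Say that an \emph{obstacle} is an end
of a family of bends, a boundary curve of an exceptional piece, or a gap as in
(ii). By Step 1 there are $O(Q)$ obstacles. Each switch that is not plain
contains one. At such a switch, an end of a vertical family either occupies a
whole side or lies next to an obstacle. This proves the claim.

\smallskip
{\em Step 3.} Let $\beta$ consist of one arc across each long band. Apply the
theorem quoted above to each component of $\Omega$. It gives a homeomorphism
$\varphi$, fixed on $\bd\Omega$, such that $\varphi(\alpha)$ crosses $\beta$ only
$O(wQ)$ times. Cutting $\Omega$ along $\beta$ leaves discs, each containing one
switch that is not plain. So, without adding crossings, we can isotope $\varphi$
to make $\varphi(\alpha)$ run straight along the long bands. We can also arrange
that, at each visit to a switch that is not plain, it either crosses the level
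once or makes a single turn without crossing it.

Extend $\varphi\times\mathrm{id}$ from $V$ to $M$ by the identity, and apply it
to $F$. The new curves of intersection with $\Lambda$ are fibres, so the position
is still essential. Apart from $O(w)$ pieces, every new bend contains a turn at a
switch or a passage along a family of bends. There are $O(wQ)$ such turns and
passages.
\end{proof}

\subsection{The trees.}

It remains to find simple trees in the individual pieces.

\begin{lemma}\label{lemma:pieces}
Let $F$ be in essential position. After handle slides and an isotopy fixing
$F\cap\Lambda$, each vertical piece contains a monotone spanning arc. Each other
piece, with $d$ boundary curves, contains a tree that meets each of these curves
once and consists of $O(d)$ monotone segments.
\end{lemma}

\begin{proof}
We work in one compression body $W$ and use the following standard fact. An
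incompressible surface with boundary in $\bd_+W\cup\bd_-W$ that has no boundary
compression into $\bd_+W$ consists of discs, spanning annuli and components
parallel into $\bd_-W$.

Compress $F\cap W$ into $\bd_+W$ along essential arcs for as long as possible,
recording each compression as a saddle in a collar of $\bd_+W$. A piece with $d$
boundary curves undergoes $O(d)$ compressions, and a vertical piece undergoes
none. Outside the collar only the three kinds of component listed above remain.
Slide the handles so that they miss the spanning annuli, and make these annuli
vertical. Push the components of the third kind into a collar of $\bd_-W$, where
each becomes a nearly level surface joined to $\bd_-W$ by vertical annuli. Any
motion of the boundary curves is absorbed by a level-preserving isotopy in a
collar.

A piece of the third kind contains a star with $d$ monotone edges. Any other
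piece stays connected when its disc components outside the collar are deleted.
What remains is made of monotone annuli and $O(d)$ pairs of pants with one saddle
each. A lift of its Reeb graph, pruned at the deleted discs, is the required
tree.
\end{proof}

We can now prove Proposition~\ref{prop:tree}. Apply Lemma~\ref{lemma:bends} and
then Lemma~\ref{lemma:pieces}. Handle slides do not change $\Sigma(h)$, and the
homeomorphism of Lemma~\ref{lemma:bends} extends by the identity to $(S^3,K)$.

At each curve of $F\cap\Lambda$ one arc arrives from above and one from below. We
make their ends match by winding one of them around the curve, which keeps it
monotone. Since each $F_i$ is a sphere, the union of these arcs and trees in
$F_i$ is a tree. Extend it to the punctures and call it $T_i$. The arcs in
consecutive vertical pieces join up into single monotone segments. So the number
of segments is bounded by a constant times the number of boundary curves of the
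bends and exceptional pieces. This number is $O(wQ)=O(w(q+w))$, as required.
\qed

{\small \begin{thebibliography}{MSTW}

\bibitem[B]{Bi} J. Birman,
{\em On the stable equivalence of plat representations of knots and links},
Canad.\ J.\ Math.\ {\bf 28} (1976), 264--290.

\bibitem[CG]{CG} A. Casson and C. Gordon,
{\em Reducing Heegaard splittings},
Topology Appl.\ {\bf 27} (1987), 275--283.

\bibitem[HS]{HS} C. Hayashi and K. Shimokawa,
{\em Heegaard splittings of trivial arcs in compression bodies},
J.\ Knot Theory Ramifications {\bf 10} (2001), 71--87.

\bibitem[HT]{HT} A. Hatcher and W. Thurston,
{\em A presentation for the mapping class group of a closed orientable surface},
Topology {\bf 19} (1980), 221--237.

\bibitem[J]{J} J. Johnson,
{\em An upper bound on common stabilizations of Heegaard splittings},
arXiv:1107.2127.

\bibitem[JT]{JT} J. Johnson and M. Tomova,
{\em Flipping bridge surfaces and bounds on the stable bridge number},
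Algebr.\ Geom.\ Topol.\ {\bf 11} (2011), 1987--2005.

\bibitem[L]{L} F. Lei,
{\em On stability of Heegaard splittings},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 129} (2000), 55--57.

\bibitem[M]{Mo} J. Montesinos,
{\em Minimal plat representations of prime knots and links are not unique},
Canad.\ J.\ Math.\ {\bf 28} (1976), 161--167.

\bibitem[MS1]{MS1} J. Mostovoy and T. Stanford,
{\em On a map from pure braids to knots}, arXiv:math/9907088.

\bibitem[MS2]{MS2} J. Mostovoy and T. Stanford,
{\em On invariants of Morse knots}, arXiv:math/0008096.

\bibitem[MSTW]{MSTW} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner,
{\em Untangling two systems of noncrossing curves},
Israel J.\ Math.\ {\bf 212} (2016), 37--79; arXiv:1302.6475.

\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann,
{\em Comparing Heegaard splittings of non-Haken $3$-manifolds},
Topology {\bf 35} (1996), 1005--1026.

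\bibitem[ST]{ST} M. Scharlemann and A. Thompson,
{\em Thin position for $3$-manifolds},
Contemp.\ Math.\ {\bf 164} (1994), 231--238.

\bibitem[T]{T} S. Tawn,
{\em A presentation for the pure Hilden group}, arXiv:0902.4840.

\bibitem[Z]{Z} A. Zupan,
{\em Bridge and pants complexities of knots}, arXiv:1110.3019.

\end{thebibliography}}
\end{document}
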